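\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}\Large\bf
Dynamical Zero Modes and the Exact Large $N$ Spectrum\\
of Light-Cone QCD$_{1+1}$ at Finite Resolution
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study SU($N$) QCD$_{1+1}$ in discretized light-cone quantization, with the
zero modes of $A^+$ and the quark sources both quantized. No Fock state is
dropped. We solve the theory at zero baryon number in the limit $N\to\infty$,
for every harmonic resolution $K$ and every quark mass. Each level is proved to
tend to a vacuum level plus the energy of free mesons, and there are no other
levels. The meson masses are exactly those of the continuum 't~Hooft equation,
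already at $K=1$. They do not depend on the ordering of the currents. For $N=2$
and $K=1$ we recover the Bessel spectrum of Kalloniatis, Pauli and Pinsky, with
the strength of the source now determined.
\end{abstract}

\section{Introduction}

Dirac's front form \cite{Dirac} turns the bound state problem of a field theory
into an eigenvalue problem for the operator $P^-$. In Discretized Light-Cone
Quantization (DLCQ) \cite{PB} the coordinate $x^-$ lies on a circle of length
$2L$, and one diagonalizes $P^-$ at fixed $P^+=\pi K/L$. The integer $K$ is the
harmonic resolution. It is normally regarded as a cutoff, since a parton can
carry only about $K$ different momenta. Physical masses are found by
extrapolating to $K=\infty$. This is how QCD$_{1+1}$ was treated in
Ref.~\cite{HBP}. Even for 't~Hooft's large $N$ equation \cite{tH} the
extrapolation is slow when the quarks are light \cite{vdS}.

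Such calculations set $A^+=0$, which on a circle discards physical degrees of
freedom. Kalloniatis, Pauli and Pinsky \cite{KPP} kept the zero mode of $A^+$
for SU(2), coupled it to classical sources independent of $x^-$, and obtained a
discrete set of vacuum states in terms of Bessel functions. All their states
have $P^+=0$. They left open what is built on these vacua when the sources are
dynamical, and whether only the lowest vacuum matters as $L\to\infty$.

Without sources the problem is solved for all $N$ \cite{Raj}, and at large $N$
its states are closed strings winding the circle \cite{MP}. Less is known with
matter. Lenz et al.\ \cite{Lenz} formulated the theory on a finite interval but
froze the zero modes at large $N$. Tachibana \cite{Tac} added quarks to the
SU(2) model and found the ground state in an adiabatic approximation, leaving
the excited states open. The effect of the zero mode on bound states has been
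studied numerically for SU(2) with adjoint scalars \cite{MKP}.

The work closest to ours is in the instant form. Sch\"on and Thies \cite{ST}
argued that at large $N$ the zero modes act as an evenly spaced classical
background. The color-dependent quark momenta then fill the gaps between the
Fourier modes, and the Hartree--Fock equation becomes that of the infinite
line. Bringoltz \cite{Bri} obtained volume independence with coherent states.
This mechanism goes back to large $N$ reduction \cite{EK}, and we take it from
these authors. Our trial states also have a precedent, in the adjoint sector of
matrix quantum mechanics \cite{MO}.

Here we solve the front form problem with dynamical sources at large $N$, and
we prove the solution. We use no classical background, no mean field and no
Fock truncation. The outcome is that with the zero modes present $K$ does not
cut off the meson spectrum at all. Conventional DLCQ has at $K=1$ a single
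meson, of mass $2m$. The complete Hamiltonian has at $K=1$ the whole 't~Hooft
tower with its exact masses. At general $K$ we find every level with its
multiplicity, and the wavefunctions. The main difficulty is to show that no
further states exist. To our knowledge neither the finite $K$ result nor such a
completeness proof has been given before.

Sections 2 and 3 define the Hamiltonian. Section 4 treats the simplest sectors
and states the result, and Section 5 proves it. A discussion follows. Notation
and two technical estimates are in the appendix.

\section{Gauge Fixing}

Take gauge group SU($N$) and one quark flavor of mass $m\ge0$. With
$\Pi=F_{+-}$ the Lagrangian density is
\begin{equation}
{\cal L}=\Tr\Pi^2+\psi_R^\dagger iD_+\psi_R+\psi_L^\dagger iD_-\psi_L
-\frac{m}{\sqrt2}\,(\psi_R^\dagger\psi_L+\psi_L^\dagger\psi_R).
\end{equation}
Gluons are periodic and quarks antiperiodic in $x^-$. As in Ref.~\cite{KPP},
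the potential can be brought to the form $A^+={\rm diag}(v_1,\dots,v_N)$ with
$\partial_-v_j=0$ and $\sum_jv_j=0$. We put
\begin{equation}
z_j=\frac12+\frac{gLv_j}{\pi},\qquad U=-{\rm diag}\,(e^{2\pi iz_j}),
\end{equation}
so that $U$ is the Wilson loop around the circle. Gribov copies differ by
permutations and integer shifts of the $z_j$. Thus $z$ lies on the torus
$\sum_jz_j=N/2$ mod 1, and we represent each $z_j$ by its value between 0 and
1. The Gribov horizons are the sets $z_i=z_j$ mod 1. The Jacobian of the gauge
fixing \cite{LNT} gives the probability measure
\begin{equation}
d\mu\propto\Delta^2\,dz,\qquad \Delta=\prod_{i<j}\sin\pi(z_i-z_j).
\end{equation}

On quarks of color $j$ the eigenvalues of $iD_-$ are $(\pi/L)(n+z_j)$. We
divide the modes of $\psi_R$ according to the sign of this eigenvalue. In units
of $\pi/L$, and for $a=0,1,2,\dots$,
\begin{equation}
b^\dagger_{j,a}\ \hbox{creates momentum}\ a+z_j,\qquad
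d^\dagger_{j,a}\ \hbox{creates momentum}\ a+1-z_j .
\end{equation}

The part of the Gauss law which survives the gauge fixing requires the charges
$Q_j=\sum_a(b^\dagger_{j,a}b_{j,a}-d^\dagger_{j,a}d_{j,a})$ to be equal. At zero
baryon number they all vanish, and we call such states neutral. In a neutral
state the $z_j$ cancel from the total momentum, which is an integer $K$. Every
quark-antiquark pair contributes at least one unit. Hence there are at most $K$
pairs, and the space ${\cal F}_K$ of neutral Fock states is finite dimensional.
A physical state is a function $\Psi(z)$ with values in ${\cal F}_K$, invariant
under simultaneous permutations of the $z_j$ and the colors.

\section{Equations of Motion}

\head{The Constraints.}
Two of the field equations contain no time derivative:
\begin{equation}
iD_-\psi_L=\frac m{\sqrt2}\,\psi_R,\qquad
(D_-\Pi)_{ij}=-\frac g2\Big(\psi_{R,j}^\dagger\psi_{R,i}
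-\frac{\delta_{ij}}N\,\psi_R^\dagger\psi_R\Big).
\end{equation}
For $n\ge0$ the Fourier components of $2L\,\psi_{R,j}^\dagger\psi_{R,i}$ are
\begin{equation}
J_{ij}(n)=\underbrace{\sum_{a\ge0}\big(b^\dagger_{j,a}b_{i,a+n}
-d^\dagger_{i,a}d_{j,a+n}\big)}_{S_{ij}(n)}
+\underbrace{\sum_{a+a'=n-1}d_{j,a'}b_{i,a}}_{T_{ij}(n)} .
\label{J}
\end{equation}
This operator lowers the momentum by
\begin{equation}
q=n+z_i-z_j .
\end{equation}
Let $\tilde J_{ij}=J_{ij}-\delta_{ij}N^{-1}\sum_lJ_{ll}$. Up to a phase, the
Gauss law gives $g\tilde J_{ij}(n)/4\pi q$ for the corresponding component of
$\Pi$. The only components left undetermined are the diagonal zero modes, which
are conjugate to the $v_j$.

\head{The Hamiltonian.}
We insert these solutions into
$P^-=\int dx^-[\Tr\Pi^2+\frac12m^2\psi_R^\dagger(iD_-)^{-1}\psi_R]$ and write
$P^-=LH/2\pi$. Then $2P^+P^-=KH$, and with $\kappa=g^2N/2\pi$
\begin{align}
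H&=-\frac\kappa{2N}\,\Delta^{-2}\,\nabla\cdot\Delta^2\,\nabla+V(z)+W(z),
\label{H}\\
W&=m^2\sum_{j,a}\Big(\frac{b^\dagger_{j,a}b_{j,a}}{a+z_j}
+\frac{d^\dagger_{j,a}d_{j,a}}{a+1-z_j}\Big)
+\frac\kappa N\sum_{i,j,n:\;q>0}
\frac{\tilde J_{ij}(n)^\dagger\tilde J_{ij}(n)}{q^2}.
\label{W}
\end{align}
The mass term is normal ordered, as usual in DLCQ. The currents are ordered so
that $W\ge0$ annihilates the Fock vacuum, and this ordering corresponds to
$V=0$. Symmetric ordering adds the current commutator, which for $i\ne j$
equals $n$ on neutral states. Up to a constant it therefore produces the
potential
\begin{equation}
V_{\rm sym}=\frac\kappa{2N}\sum_{i\ne j}\sum_{n\ge1}
\Big[\frac n{(n+z_i-z_j)^2}-\frac1n\Big].
\label{Vsym}
\end{equation}
We need not choose between the two. We allow any real symmetric function $V$
which is bounded below, is locally bounded away from the horizons, and obeys
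\begin{equation}
\int V\,d\mu-\inf V=o(N^2).
\label{Vcond}
\end{equation}
The appendix shows that for $V_{\rm sym}$ the left side is $O(N\log N)$. Any
term $\sum_jf(z_j)$ with $f$ bounded is also allowed.

\head{Boundary Conditions.}
When $z_j$ reaches 0, which is identified with 1, a mode of color $j$ has zero
momentum. We require amplitudes with this mode occupied to vanish there. For
$m>0$ finite energy already forces this. All other amplitudes are matched to
the amplitudes with the same parton momenta on the other side, the Fock vacuum
going to the Fock vacuum. In particular, amplitudes in which color $j$ is empty
are continuous. The scalar product of two states at given $z$ is then a
continuous function on the torus.

Call $\Psi$ admissible if it is piecewise Lipschitz, satisfies these
conditions, vanishes near the horizons and has finite energy. The operator $H$
is defined by closing its quadratic form on admissible states. Thus
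$\Delta\Psi$ vanishes at the horizons, which is the condition of
Ref.~\cite{KPP}. The function $\Delta$ is an eigenfunction of the flat
Laplacian, so partial integration gives
$\int|\nabla(\Delta\Psi)|^2dz=\int\Delta^2(|\nabla\Psi|^2+{\rm const}\,|\Psi|^2)dz$.
By Rellich's theorem the spectrum is discrete for every $N$ and $K$.

\section{The Dynamical Source Problem}

\head{The Vacuum Sector.}
At $K=0$ the function $\Delta\Psi$ solves a Dirichlet problem in one Gribov
region, a simplex. Let $e_0$ be the lowest eigenvalue and $\Omega$ the
normalized ground state, which is strictly positive and $C^1$ inside the
simplex. We write $G=H-e_0$ for the vacuum Hamiltonian and
$0=\epsilon_0<\epsilon_1\le\dots$ for its levels.

For $V=0$ these levels are known \cite{Raj,MP}. The eigenfunctions are the
characters, and the highest weight $\Lambda$ has energy
$2\pi^2\kappa(\Lambda,\Lambda+2\rho)/N$. Let $a_l$ be its Dynkin labels and
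$w=\sum_la_l\min(l,N-l)$. From $(\Lambda,2\rho)=\sum_la_l\,l(N-l)$ and
$0\le(\Lambda,\Lambda)\le w^2$ we get
\begin{equation}
(\Lambda,\Lambda+2\rho)\ge Nw/2,\qquad |(\Lambda,\Lambda+2\rho)-Nw|\le w^2 .
\end{equation}
Put $\alpha_l=a_l$ and $\alpha_{-l}=a_{N-l}$ for $l<N/2$. It follows that the
ordered levels converge as $N\to\infty$ to the ordered list of the numbers
\begin{equation}
2\pi^2\kappa\sum_{l\ne0}|l|\,\alpha_l,\qquad \alpha_l=0,1,2,\dots .
\label{strings}
\end{equation}
Here $\alpha_l$ counts closed strings of winding number $l$.

\head{One Unit of Momentum.}
At $K=1$ the general state is
$\Psi=\sum_jf_j(z)\,b^\dagger_{j,0}d^\dagger_{j,0}|0\ra$. With
$f_{\rm av}=N^{-1}\sum_jf_j$, Eq.~(\ref{W}) gives
\begin{equation}
\la\Psi,W\Psi\ra=m^2\sum_j\frac{|f_j|^2}{z_j(1-z_j)}
+\frac\kappa N\sum_{i<j}\frac{|f_i-f_j|^2}{(z_i-z_j)^2}
+\frac\kappa N\sum_j|f_j-f_{\rm av}|^2 .
\label{K1}
\end{equation}
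For $N=2$ and $V=0$ set $\zeta=z_1-z_2\in(0,1)$. The channels $f_1=f_2$ and
$f_1=-f_2$ decouple, and we label them $I=0$ and $I=1$. Acting on
$f_1\sin\pi\zeta$,
\begin{equation}
H=\frac\kappa2\Big[-\frac{d^2}{d\zeta^2}+\frac{I(I+1)}{\zeta^2}+I-\pi^2\Big]
+\frac{4m^2}{1-\zeta^2}.
\end{equation}
At $m=0$ the energy densities are $P^-/2L=(g^2/8\pi^2)(X^2+I-\pi^2)$, where $X$
runs over the positive zeros of the Bessel function of order $I+\frac12$. Apart
from the additive constant this is the spectrum of Ref.~\cite{KPP}. The
strength of the source was a free parameter there, and is now fixed to be
$I(I+1)$.

At large $N$, Eq.~(\ref{K1}) with $f_j=\phi(z_j)/\sqrt N$ resembles a Riemann
sum for the quadratic form of 't~Hooft's equation
\begin{equation}
M^2\phi(x)=\frac{m^2}{x(1-x)}\,\phi(x)
+\kappa\;{\rm P}\!\!\int_0^1dy\,\frac{\phi(x)-\phi(y)}{(x-y)^2}.
\label{tH}
\end{equation}
We write $M_0^2\le M_1^2\le\dots$ for the eigenvalues of this equation and
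$\phi_0,\phi_1,\dots$ for its eigenfunctions.

\head{The Spectrum at Any Resolution.}
For a function $f$ on an interval $(0,k)$, with $k$ a positive integer, define
the meson operator
\begin{equation}
B^\dagger(f)=\frac1{\sqrt N}\sum_{j=1}^N\sum_{a=0}^{k-1}
f(a+z_j)\,b^\dagger_{j,a}d^\dagger_{j,k-1-a}.
\label{B}
\end{equation}
Let $E_0\le E_1\le\dots$ be the eigenvalues of $H-e_0$ at resolution $K$. Let
$E^0_0\le E^0_1\le\dots$ be the ordered list of the numbers
\begin{equation}
\epsilon_i+\sum_{s=1}^r\frac{M^2_{n_s}}{k_s},\qquad k_1+\dots+k_r=K .
\label{main}
\end{equation}
There is one entry for each vacuum level $i$ and each unordered collection of
pairs $(n_s,k_s)$, with repetitions allowed. Both lists depend on $N$. Our
result is the following.

\medskip\noindent
{\bf Theorem.} {\it Fix $K\ge1$, $m\ge0$ and $\kappa>0$, and let $V$ be as in
Section 3. Then for every $n$}
\begin{equation}
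\lim_{N\to\infty}\,(E_n-E_n^0)=0 .
\end{equation}
{\it In particular, for $V=0$ each $E_n$ converges, and the limits are given by
Eq.~(\ref{main}) with $\epsilon_i$ running over the string energies
(\ref{strings}).}

{\it If $E^0_{n+1}-E^0_n$ stays bounded away from zero, the lowest $n+1$
eigenstates span asymptotically the same space as the corresponding states
$\Psi_i(z)B^\dagger(f_1)\cdots B^\dagger(f_r)|0\ra$. Here $\Psi_i$ is the
vacuum eigenfunction and $f_s$ is a smooth approximation to
$\phi_{n_s}(p/k_s)$, which is made exact after $N\to\infty$.}

\section{The Solution at Large $N$}

We first divide all wavefunctions by $\Omega$. The eigenvalue equation for
$\Omega$, tested against $\Omega|\Psi|^2$, turns the energy above the vacuum
into
\begin{equation}
t[\Psi]+\int\la\Psi,W\Psi\ra\,d\nu,\qquad
t[\Psi]=\frac\kappa{2N}\int|\nabla\Psi|^2d\nu,\qquad d\nu=\Omega^2d\mu .
\end{equation}
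Both terms are non-negative, and on scalar functions $t$ is the form of $G$.
Norms now refer to $\nu$. We derive estimates for admissible states, and they
extend to all states of finite energy by continuity. For $\delta\ge0$ let
$W_\delta\le W$ be obtained by replacing every momentum $p$ in the denominators
of Eq.~(\ref{W}), including $q$, by $p_\delta=\max(p,\delta)$.

\head{The Free Meson System.}
On $L^2(0,k)$ define
\begin{equation}
h_\delta[f]=m^2\int_0^k\Big(\frac1{p_\delta}+\frac1{(k-p)_\delta}\Big)|f|^2dp
+\kappa\iint_{p<p'}\frac{|f(p')-f(p)|^2}{(p'-p)_\delta^2}\,dp\,dp' .
\label{h}
\end{equation}
For $\delta=0$ the domain consists of all $f$ for which this is finite. At
$k=1$ this is the precise definition of the operator in Eq.~(\ref{tH}).
Rescaling $p$ shows that the eigenvalues of $h_0$ are $M_n^2/k$.

Let ${\cal B}$ be the subspace of total momentum $K$ in the Bose Fock space
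over $\bigoplus_{k=1}^KL^2(0,k)$. Let $\M_\delta$ be the sum of the one-meson
operators $h_\delta$ on ${\cal B}$, and $\M=\M_0$. Then the $E_n^0$ are the
eigenvalues of $G+\M$ on the tensor product of the vacuum sector with
${\cal B}$. They are bounded in $N$, since $\epsilon_0=0$.

Let ${\cal D}\subset{\cal B}$ be spanned by the states $u$ created by smooth
functions $f_1,\dots,f_r$, each belonging to one interval $(0,k_s)$ and
vanishing near all integers. We need two facts, both proved in the appendix.
First, ${\cal D}$ is a form core for $\M$. Second, given $\lambda$ and
$\eta'>0$,
\begin{equation}
\M_\delta\ge\min(\M,\lambda)-\eta'\qquad\hbox{for all small }\delta>0 .
\label{Mdelta}
\end{equation}

\head{The Distribution of the Zero Modes.}
Let $s_l=\Tr U^l$. Call a sequence of configurations with $N\to\infty$ {\it
uniform} if $s_l/N\to0$ for each $l\ge1$. By Weyl's criterion, single and double
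averages over the $z_j$ then converge to the corresponding Riemann integrals.
Call a uniformly bounded family of functions $F_N(z)$ {\it negligible} if it
tends to zero along every uniform sequence. We now show that for negligible
$F_N$
\begin{equation}
\int|F_N|\,|\Psi|^2\,d\nu\to0\quad
\hbox{uniformly for $\|\Psi\|$ and $t[\Psi]$ bounded.}
\label{negl}
\end{equation}

For each $\eta>0$ there are $l_0$ and $C$ such that
$|F_N|\le\eta+C\sum_{l\le l_0}|s_l|^2/N^2$ for large $N$. Otherwise one could
select a uniform sequence on which $|F_N|>\eta$. So it is enough to prove
$\|s_lf\|_\mu=o(N)$, where $f=\Omega|\Psi|$ and the norm is that of
$L^2(\mu)$. Since $|\nabla|\Psi||\le|\nabla\Psi|$ and $e_0\le\int Vd\mu$,
Eq.~(\ref{Vcond}) gives
\begin{equation}
\frac\kappa{2N}\|\nabla f\|_\mu^2\le t[\Psi]+(e_0-\inf V)\|\Psi\|^2=o(N^2).
\label{gradf}
\end{equation}
Direct differentiation gives $|\nabla s_l|\le2\pi l\sqrt N$ and the familiar
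string splitting formula \cite{MP}
\begin{equation}
-\Delta^{-2}\nabla\cdot\Delta^2\nabla s_l
=4\pi^2l\Big[\Big(N-\frac lN\Big)s_l+\sum_{a=1}^{l-1}s_as_{l-a}\Big].
\end{equation}
Multiply by $\bar s_lf^2$, integrate by parts with $d\mu$, and use
$|s_{l-a}|\le N$. For $N>l$ the result is
\begin{equation}
\|s_lf\|_\mu^2\le C_l\Big[\|f\|_\mu^2+\|s_lf\|_\mu
\Big(N^{-1/2}\|\nabla f\|_\mu+\sum_{a<l}\|s_af\|_\mu\Big)\Big].
\end{equation}
By induction $\|s_lf\|_\mu\le C_l'(\|f\|_\mu+N^{-1/2}\|\nabla f\|_\mu)$. This is
$o(N)$ by Eq.~(\ref{gradf}), and Eq.~(\ref{negl}) follows.

\head{The Meson States.}
For $u$ created by $f_1,\dots,f_r$ put
\begin{equation}
\Phi[u]=B^\dagger(f_1)\cdots B^\dagger(f_r)|0\ra .
\end{equation}
The $B^\dagger$ commute, so this extends linearly in $u$. We show next that for
$u,\tilde u\in{\cal D}$, pointwise in $z$:
\begin{itemize}
\item[(a)] $\la\Phi[u],\Phi[\tilde u]\ra-\la u,\tilde u\ra$ is negligible. This
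also holds for bounded, piecewise continuous $f_s$.
\item[(b)] $|\nabla\Phi[u]|\le C$.
\item[(c)] $0\le W_\delta\le C_\delta$ on all of ${\cal F}_K$ if $\delta>0$.
\item[(d)] $\la\Phi[u],W_\delta\Phi[\tilde u]\ra-\la u,\M_\delta\tilde u\ra$ is
negligible for every $\delta\ge0$.
\end{itemize}

Each Fock amplitude of $\Phi[u]$ is $O(N^{-r/2})$. There are only $O(N^{r-1})$
Fock states in which two pairs share a color, or in which a prescribed color is
occupied. Either part of $\Phi[u]$ thus has norm $O(N^{-1/2})$. States with
pairs of distinct colors are orthonormal, up to permutations of the pairs.
Hence the scalar product in (a) is, up to $O(1/N)$, the permanent of the matrix
$N^{-1}\sum_{j,a}\overline{f_s(a+z_j)}\tilde f_{s'}(a+z_j)$, whose entries are
set to zero when the intervals differ. This proves (a). Each derivative
$\partial\Phi[u]/\partial z_j$ has norm $O(N^{-1/2})$, which proves (b).

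Only $n\le K$ contributes to $W$, and only $O(K)$ monomials in Eq.~(\ref{J}) act
on ${\cal F}_K$. A state has at most $K$ quarks and $K$ antiquarks. For any
$\Psi\in{\cal F}_K$ we therefore have
\begin{equation}
\sum_{i,j}|S_{ij}(n)\Psi|^2\le CN|\Psi|^2,\qquad
\sum_{i,j}|T_{ij}(n)\Psi|^2+\sum_j|J_{jj}(n)\Psi|^2\le C|\Psi|^2 .
\label{ST}
\end{equation}
Replacing $J_{jj}$ by $\tilde J_{jj}$ can only lower the last sum. This proves
(c). It also shows that the terms of $W$ with $i=j$ are $O(1/N)$.

We turn to (d). The mass term multiplies each $f_s$ in turn by the bounded
function which appears in Eq.~(\ref{h}), so it is covered by (a). All partons
in $\Phi[u]$ have momenta bounded away from zero. Thus $T_{ij}(n)\Phi[u]=0$
unless $q$ exceeds a positive constant, and by Eq.~(\ref{ST}) the terms
quadratic in $T$ are $O(1/N)$. For $i\ne j$, Eqs.~(\ref{J}) and (\ref{B}) give
\begin{equation}
[S_{ij}(n),B^\dagger(f)]=\frac1{\sqrt N}\sum_{a=0}^{k-1-n}
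\big[f(a+z_j+q)-f(a+z_j)\big]\,b^\dagger_{j,a}d^\dagger_{i,k-1-n-a}.
\label{comm}
\end{equation}
This operator commutes with every $B^\dagger$. Its norm is at most
$CqN^{-1/2}$, and the factor $q$ cancels the Coulomb singularity.

Since $S$ annihilates $|0\ra$, the vector $S_{ij}(n)\Phi[u]$ is a sum over $s$
of the commutator with $B^\dagger(f_s)$ acting on $\Phi[u_s]$. Here $u_s$ is
$u$ with $f_s$ removed. Up to a vector of norm $O(N^{-1/2})$, the colors $i$
and $j$ are empty in $\Phi[u_s]$, and for empty colors the scalar products
factorize. There are $O(N^2)$ triples $(i,j,n)$, so
\begin{equation}
\frac\kappa N\sum_{i\ne j,\ q>0}\frac{\la S\Phi[u],S\Phi[\tilde u]\ra}{q_\delta^2}
=\sum_{s,s'}c(f_s,\tilde f_{s'})\,\la\Phi[u_s],\Phi[\tilde u_{s'}]\ra
+O(N^{-1/2}),
\label{SS}
\end{equation}
where
\begin{equation}
c(f,\tilde f)=\frac\kappa{N^2}\sum_{p<p'}
\frac{\overline{(f(p')-f(p))}\,(\tilde f(p')-\tilde f(p))}{(p'-p)^2_\delta}.
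\end{equation}
The variables $p,p'$ run over the points $a+z_j$ in $(0,k)$, and $c=0$ if the
intervals differ. The summand is bounded and continuous. Along a uniform
sequence $c$ therefore tends to the double integral in Eq.~(\ref{h}), and by
(a) the right side of Eq.~(\ref{SS}) tends to the Coulomb part of
$\la u,\M_\delta\tilde u\ra$. That side is also uniformly bounded, so the cross
terms between $S$ and $T$ are $O(N^{-1/2})$ by the Schwarz inequality. This
proves (d).

We now restore the zero mode wavefunction. Let $v_1,\dots,v_D\in{\cal D}$ be
orthonormal and let $\Theta$ project on the vacuum levels below some fixed
energy $\lambda'$. Let ${\cal X}$ be the space of vectors
$X=\sum_dA_d\otimes v_d$ with $A_d=\Theta A_d$, and define
\begin{equation}
\iota X=\sum_dA_d(z)\,\Phi[v_d].
\end{equation}
A color whose $z_j$ is near 0 or 1 is empty in $\Phi[v_d]$, so $\iota X$
satisfies the boundary conditions. Uniformly for bounded
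$X,\tilde X\in{\cal X}$, and for $\Psi$ of bounded norm and energy, we have
\begin{align}
\la\iota X,\iota\tilde X\ra&=\la X,\tilde X\ra+o(1),\label{i1}\\
\la\iota X,W_\delta\,\iota\tilde X\ra&=\la X,\M_\delta\tilde X\ra+o(1),\label{i2}\\
t(\iota X,\Psi)&=\la\iota GX,\Psi\ra+o(1).\label{i3}
\end{align}
The first two follow from (a), (d), Eq.~(\ref{negl}) and the Schwarz
inequality. For the third, write at each $z$
\begin{equation}
\la\nabla(A\Phi),\nabla\Psi\ra=\nabla\bar A\cdot\nabla\la\Phi,\Psi\ra
-\nabla\bar A\cdot\la\nabla\Phi,\Psi\ra+\bar A\,\la\nabla\Phi,\nabla\Psi\ra .
\end{equation}
The function $\la\Phi,\Psi\ra$ is symmetric and continuous on the torus, so it
is a state of the vacuum sector. The first term thus contributes
$\la GA,\la\Phi,\Psi\ra\ra$ to $t$. The other two contribute $O(N^{-1/2})$, by
(b) and because $\|\nabla A\|$ and $\|\nabla\Psi\|$ are $O(\sqrt N)$. By (b) and
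(d) the state $\iota\tilde X$ has bounded energy. Eqs.~(\ref{i1}) and
(\ref{i3}) then give
\begin{equation}
t(\iota X,\iota\tilde X)=\la X,G\tilde X\ra+o(1).
\label{i4}
\end{equation}

\head{Completeness.}
We now show that every state of bounded energy is close to a state $\iota X$.
More precisely, given $\bar E$ and $\eta>0$, one can choose $v_1,\dots,v_D$ and
$\lambda'$, independent of $N$, such that for large $N$ every normalized $\Psi$
of energy at most $\bar E$ obeys
\begin{equation}
\|\Psi-\iota\iota^*\Psi\|\le\eta .
\label{compl}
\end{equation}
The adjoint is $\iota^*\Psi=\sum_d\Theta A_d\otimes v_d$ with
$A_d(z)=\la\Phi[v_d],\Psi(z)\ra$.

Divide $(0,1)$ into $R$ equal cells, and let $n_c$ be the number of $z_j$ in
cell $c$. The operators $J_{ij}(0)$ with $z_i,z_j$ in cell $c$ generate a group
U($n_c$) of color rotations. Its Casimir operator is
${\cal C}_c=\sum_{i,j\in c}J_{ij}(0)^\dagger J_{ij}(0)$. On the representation
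with highest weight $\ell_1\ge\dots\ge\ell_{n_c}$ it equals
$\sum_i\ell_i^2+\sum_{i<j}(\ell_i-\ell_j)$. This is at least $n_c$ unless the
representation is trivial.

On a neutral state $J_{jj}(0)\Psi=0$ and $|J_{ij}(0)\Psi|=|J_{ji}(0)\Psi|$. In
Eq.~(\ref{W}) keep only the terms with $n=0$ and both colors in the same cell,
for which $q\le1/R$. Let $P_z$ project on the states invariant under all the
groups U($n_c$). If every $n_c\ge N/2R$, then
\begin{equation}
\la\Psi,W\Psi\ra\ge\frac{\kappa R^2}{2N}\sum_c\la\Psi,{\cal C}_c\Psi\ra
\ge\frac{\kappa R}4\,|(1-P_z)\Psi|^2 .
\label{cas}
\end{equation}
The indicator function of the configurations with some $n_c<N/2R$ is
negligible.

The first fundamental theorem of invariant theory \cite{Weyl} states that every
U($n$) invariant tensor built from vectors and covectors is a sum of products
of contractions. The range of $P_z$ is therefore spanned by products of the
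operators $\sum_{j\in c}b^\dagger_{j,a}d^\dagger_{j,a'}$ acting on $|0\ra$. Each
of these operators is proportional to $B^\dagger(e)$, where $e$ is the
normalized indicator function of a cell of length $1/R$ in some $(0,k)$. So the
range is spanned by $\Phi[u_1],\dots,\Phi[u_D]$, where the $u_d\in{\cal B}$ are
the orthonormal occupation number states built from the functions $e$. The
number $D$ depends only on $R$ and $K$.

Replace each $e$ by a normalized smooth function supported inside the same
cell. This turns the $u_d$ into orthonormal $v_d\in{\cal D}$, which can be
taken as close to the $u_d$ as we please. By (a), along a uniform sequence the
Gram matrix of all the vectors $\Phi[u_d]$, $\Phi[v_d]$ tends to that of the
$u_d$, $v_d$. For any $\gamma>0$ we can thus arrange that $P_z$ differs in norm
from $\sum_d|\Phi[v_d]\ra\la\Phi[v_d]|$ by at most $\gamma$ plus a negligible
function. Together with Eq.~(\ref{cas}) this gives, at every $z$,
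\begin{equation}
\Big|\Psi-\sum_dA_d\Phi[v_d]\Big|^2\le\frac8{\kappa R}\,\la\Psi,W\Psi\ra
+(2\gamma^2+F_N)\,|\Psi|^2
\end{equation}
with $F_N$ negligible. By Eq.~(\ref{negl}) the integral is at most
$8\bar E/\kappa R+2\gamma^2+o(1)$.

Finally, (a) and (b) give $|\nabla A_d|\le C(|\nabla\Psi|+|\Psi|)$. Hence
$t[A_d]$ is bounded and $\|(1-\Theta)A_d\|^2\le C/\lambda'$. Choosing first $R$,
then $\gamma$, then $\lambda'$, we obtain Eq.~(\ref{compl}).

\head{The Eigenvalues.}
The lowest $n+1$ eigenvectors of $G+\M$ can be taken to be products
$A\otimes u$. The vacuum energies which occur are bounded, and the vectors $u$
belong to a finite set independent of $N$. Approximate each $u$ in the form
norm by an element of ${\cal D}$ and apply $\iota$. By Eqs.~(\ref{i1}),
(\ref{i2}) and (\ref{i4}), the scalar products and the matrix elements of the
energy are reproduced as accurately as we wish for large $N$. The min-max
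principle gives
\begin{equation}
\limsup_{N\to\infty}\,(E_n-E_n^0)\le0 .
\end{equation}
In particular $E_n$ is bounded by some $\bar E$.

For the converse take $\lambda$ larger than $E_n^0$ for all $N$, and
$\eta'>0$. Fix $\delta>0$ as in Eq.~(\ref{Mdelta}). Then take a small $\eta$ and
choose ${\cal X}$ as in Eq.~(\ref{compl}). Let $\Psi$ be a normalized
combination of the lowest $n+1$ eigenstates of $H$, and put $X=\iota^*\Psi$. By
Eqs.~(\ref{i1}) and (\ref{compl}), $\|X\|\ge1-\eta-o(1)$. These vectors $X$
therefore span a space of dimension $n+1$.

Positivity of $t[\Psi-\iota X]$, with Eqs.~(\ref{i3}) and (\ref{i4}), gives
\begin{equation}
t[\Psi]\ge2\,{\rm Re}\;t(\iota X,\Psi)-t[\iota X]=\la X,GX\ra+o(1).
\end{equation}
From $W\ge W_\delta$, property (c) and Eqs.~(\ref{i2}) and (\ref{compl}),
\begin{equation}
\la\Psi,W\Psi\ra\ge\la X,\M_\delta X\ra-3C_\delta\eta-o(1).
\end{equation}
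Now add the two inequalities. By Eq.~(\ref{Mdelta}),
$G+\M_\delta\ge\min(G+\M,\lambda)-\eta'$. By the min-max principle we can choose
$\Psi$ so that $\la X,\min(G+\M,\lambda)X\ra\ge E_n^0\|X\|^2$. Then
\begin{equation}
E_n\ge(1-\eta)^2E_n^0-(1+\eta)^2\eta'-3C_\delta\eta-o(1).
\end{equation}
Let $N\to\infty$, then $\eta\to0$, then $\eta'\to0$. This proves
$E_n-E_n^0\to0$.

For the wavefunctions, orthonormalize the $n+1$ trial states used in the upper
bound. For large $N$ their energies sum to at most $E_0+\dots+E_n+\eta$, where
$\eta$ is as small as we wish if the smooth approximations are good enough.
Expansion in eigenstates of $H$ shows that their total weight outside the
lowest $n+1$ eigenstates is at most $\eta/(E_{n+1}-E_n)$. This completes the
proof of the theorem.

\section{Discussion and Perspectives}

We have replaced the classical zero mode sources of Ref.~\cite{KPP} by quantized
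quarks with all their normal modes, and solved the resulting SU($N$) theory as
$N\to\infty$. For $V=0$ the invariant masses tend to
\begin{equation}
2P^+P^-=\sum_{s=1}^r\frac{M_{n_s}^2}{x_s}
+2\pi^2\kappa K\sum_{l\ne0}|l|\,\alpha_l,\qquad x_s=\frac{k_s}K .
\end{equation}
A single meson on the lowest vacuum has exactly the continuum mass $M_n$, for
every $K$ and $L$. The resolution restricts only the way in which momentum is
shared between different mesons. Inside a meson the quark momentum $a+z_j$ is a
continuous variable, because the zero mode supplies its fractional part.

The same formula answers, at large $N$, the question raised in Ref.~\cite{KPP}
about the excited vacua. Each of them carries a complete copy of the meson
spectrum, raised in mass squared by at least $2\pi^2\kappa K$. If $L\to\infty$
at fixed $P^+$, after $N\to\infty$, only the states on the lowest vacuum remain
at finite mass. A different ordering of the currents may change the vacuum
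levels $\epsilon_i$, but by the theorem it cannot change the mesons.

The theorem concerns the DLCQ Hamiltonian defined in Section 3. Normal ordering
of the mass term and the matching of the Fock vacua are part of that
definition. A different treatment of the Fermi sea was proposed for massless
quarks in the instant form \cite{DMW} and has been disputed \cite{Eng,ST}. Nor
do we claim that our Hamiltonian is the lightlike limit of the theory on a
spatial circle, a limit which can be singular \cite{HP}.

The proof holds at fixed $K$ and $n$ and gives no rate of convergence. Since
the quark momenta have mean spacing $1/N$, it is natural to expect that $NK$
plays the part of the effective resolution, but we have not shown this. Baryons
and adjoint matter also remain open. The adjoint case would be the next step
towards higher dimensions, where the transverse gluons act as the sources for
the zero modes.

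\section*{Appendix: Notation, Conventions and Two Estimates}

We use $x^\pm=(x^0\pm x^1)/\sqrt2$, $A^+=A_-$ and $D_\mu=\partial_\mu-igA_\mu$,
with Hermitian generators normalized by $\Tr t^at^b=\delta^{ab}/2$. The gradient
$\nabla$ is taken along the hyperplanes $\sum_jz_j={\rm const}$. Roots have
squared length 2, and $\rho$ is half the sum of the positive roots. The symbol
$|\Psi|$ is the Fock space norm at given $z$, while $\|\Psi\|$ includes the
integral over $z$. For a quadratic form $t[\cdot]$ the associated sesquilinear
form is $t(\cdot,\cdot)$. Constants $C$ are independent of $N$ and $z$. They may
depend on $K$, $m$, $\kappa$ and on the functions and cutoffs already chosen.

\head{The Ordering Potential.}
Combine the terms $(i,j)$ and $(j,i)$ in Eq.~(\ref{Vsym}). By convexity their
sum over $n$ is non-negative, and it is at most $C(1-|z_i-z_j|)^{-2}$. Let
$d\le\frac12$ be the distance between $z_i$ and $z_j$ on the circle. Then
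$1-|z_i-z_j|$ equals $d$ if the shorter arc contains the point 0, and is at
least $\frac12$ otherwise.

The measure $\mu$ is invariant under the $N$ center transformations, which
shift all $z_j$ by a multiple of $1/N$. The arc contains 0 for at most $Nd+1$ of
these shifts. The average of $(1-|z_i-z_j|)^{-2}$ over the shifts is thus at
most $4+1/d+1/Nd^2$.

Differences of the $z_j$ have the same distribution for SU($N$) as for U($N$).
Their pair density is $N^2-\sin^2(\pi Nd)/\sin^2(\pi d)$ \cite{Dyson}, which is
at most $N^2\min(1,CN^2d^2)$. Integration gives
$\int V_{\rm sym}\,d\mu=O(N\log N)$.

\head{The 't~Hooft Operator.}
We first show that ${\cal D}$ is a core. It suffices to approximate a single
real function $f$ of finite energy. Cutting off the values of $f$ at a large
height gives convergence in the form norm, by dominated convergence. So we may
take $f$ bounded.

Let $\theta$ equal 1 within a distance $\eta^2$ of the integers, vanish beyond
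the distance $\eta$, and be linear in the logarithm of the distance in between.
The double integral in $h_0[\theta]$ is bounded by a constant times the
Dirichlet integral of the radial extension of $\theta$ to a half plane. It is
therefore $O(1/|\log\eta|)$. Since
\begin{equation}
|(\theta f)(p)-(\theta f)(p')|^2\le2\,\theta(p)^2|f(p)-f(p')|^2
+2\sup|f|^2\,|\theta(p)-\theta(p')|^2,
\end{equation}
dominated convergence shows that $\theta f\to0$ in the form norm. The remainder
$(1-\theta)f$ lies in $H^{1/2}$ and vanishes near the integers, so it can be
smoothed by convolution.

Next let $P_R$ average over cells of length $1/R$. Keeping only the pairs
$p,p'$ in the same cell, we find $h_\delta\ge\kappa R(1-P_R)$ for
$0\le\delta\le1/R$. Hence $\M_\delta\ge\kappa R(1-\hat P_R)$, where the finite
rank projection $\hat P_R$ applies $P_R$ to every meson. In particular $\M$ has
discrete spectrum.

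Suppose Eq.~(\ref{Mdelta}) fails. Then there are $\delta\to0$ and unit vectors
$u_\delta$ with
$\la u_\delta,\M_\delta u_\delta\ra<\la u_\delta,\min(\M,\lambda)u_\delta\ra-\eta'$.
Their energies are below $\lambda$, so by the cell inequality a subsequence
converges in norm to some $u$. The operators $\M_\delta$ are bounded for
$\delta>0$ and increase as $\delta$ decreases. Thus
$\la u,\M_{\delta}u\ra\le\la u,\min(\M,\lambda)u\ra-\eta'$ for every $\delta>0$.
By monotone convergence the same inequality holds for $\delta=0$, which is
impossible.

\begin{thebibliography}{99}
\bibitem{Dirac} P.A.M. Dirac, Rev. Mod. Phys. {\bf 21} (1949) 392.
\bibitem{PB} H.-C. Pauli and S.J. Brodsky, Phys. Rev. {\bf D32} (1985) 1993, 2001.
\bibitem{HBP} K. Hornbostel, S.J. Brodsky and H.-C. Pauli, Phys. Rev. {\bf D41}
(1990) 3814.
\bibitem{tH} G. 't~Hooft, Nucl. Phys. {\bf B75} (1974) 461.
\bibitem{vdS} B. van de Sande, hep-ph/9605409.
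\bibitem{KPP} A.C. Kalloniatis, H.-C. Pauli and S. Pinsky, Phys. Rev. {\bf D50}
(1994) 6633, hep-th/9403038.
\bibitem{Raj} S.G. Rajeev, Phys. Lett. {\bf B212} (1988) 203; J.E. Hetrick,
Int. J. Mod. Phys. {\bf A9} (1994) 3153.
\bibitem{MP} J.A. Minahan and A.P. Polychronakos, Phys. Lett. {\bf B312} (1993)
155; M.R. Douglas, hep-th/9303159.
\bibitem{Lenz} F. Lenz, M. Thies, S. Levit and K. Yazaki, Ann. Phys. {\bf 208}
(1991) 1.
\bibitem{Tac} M. Tachibana, hep-th/9504026.
\bibitem{MKP} A.S. M\"uller, A.C. Kalloniatis and H.-C. Pauli, hep-th/9803204.
\bibitem{ST} V. Sch\"on and M. Thies, hep-th/0001162.
\bibitem{Bri} B. Bringoltz, arXiv:0811.4141.
\bibitem{EK} T. Eguchi and H. Kawai, Phys. Rev. Lett. {\bf 48} (1982) 1063;
G. Bhanot, U.M. Heller and H. Neuberger, Phys. Lett. {\bf B113} (1982) 47;
D.J. Gross and Y. Kitazawa, Nucl. Phys. {\bf B206} (1982) 440.
\bibitem{MO} G. Marchesini and E. Onofri, J. Math. Phys. {\bf 21} (1980) 1103.
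\bibitem{LNT} F. Lenz, H.W.L. Naus and M. Thies, Ann. Phys. {\bf 233} (1994) 317.
\bibitem{Weyl} H. Weyl, {\it The Classical Groups} (Princeton, 1939); R. Howe,
Trans. Amer. Math. Soc. {\bf 313} (1989) 539.
\bibitem{DMW} A. Dhar, G. Mandal and S.R. Wadia, Nucl. Phys. {\bf B436} (1995) 487.
\bibitem{Eng} M. Engelhardt, Phys. Lett. {\bf B355} (1995) 507.
\bibitem{HP} S. Hellerman and J. Polchinski, Phys. Rev. {\bf D59} (1999) 125002.
\bibitem{Dyson} F.J. Dyson, J. Math. Phys. {\bf 3} (1962) 166.
\end{thebibliography}

\end{document}
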